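\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Negative curves of every genus]{Infinitely many negative curves of every genus on a single rational surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Harbourne, Knutsen, K\"uronya, M\"uller-Stach, Roulleau and Szemberg asked which genera and self-intersections can be shared by infinitely many negative curves on a complex surface. Their examples, together with recent ones of Li and Liu, treat one genus and one self-intersection at a time, on surfaces whose irregularity grows with the genus. We show that one rational surface can serve for all genera at once. For every $M$ there is a blowup of $\P^2$ at distinct points which contains infinitely many smooth curves of genus $g$ and self-intersection $-m$, for every $g\geq 0$ and every $1\leq m\leq M$. The bound on $m$ cannot be removed. For $M=1$ it is enough to blow up $23$ points.

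The proof uses points on four disjoint lines in $\P^1\times\P^1$. We construct pencils of every genus whose base points lie on these lines, and we move them by an automorphism of infinite order which fixes the lines pointwise.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The blowup of $\P^2$ at nine very general points contains infinitely many curves of negative self-intersection, all of them smooth rational curves of self-intersection $-1$. The Segre--Harbourne--Gimigliano--Hirschowitz conjecture predicts that no other kind of negative curve appears when more very general points are blown up. For special points, and for surfaces in general, the only general prediction is the Bounded Negativity Conjecture: on a fixed smooth complex projective surface, the self-intersections of irreducible curves should be bounded from below. In this paper we study the complementary existence problem. Which kinds of negative curves can occur infinitely often on one surface?

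\subsection{Negative curves of prescribed type}

A \emph{curve of type $(g,m)$} is a smooth irreducible curve of genus $g\geq 0$ and self-intersection $-m<0$. In \cite[Question (4)]{BHK}, Bauer et al.\ ask which genera and which self-intersections can be shared by infinitely many negative curves. For each $g\geq 0$ and $m\geq 2$ they construct a surface with infinitely many curves of type $(g,m)$ \cite[Theorem 4.3]{BHK}. They leave open the case $m=1$, $g\geq 2$ \cite[Question 4.4]{BHK}, which was recently settled by Li and Liu \cite{LL}.

In both constructions the curves are sections of an elliptic fibration over a curve of genus $g$. The surface therefore has irregularity at least $g$, and its curves of smaller genus lie in fibers. In particular, the surface has to change with $g$, and it is not rational when $g>0$. Our main theorem removes both restrictions.

\begin{theorem}\label{thm-main}
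For every integer $M\geq 1$ there is a blowup $X$ of $\P^2$ at finitely many distinct points such that, for every $g\geq 0$ and every $1\leq m\leq M$, the surface $X$ contains infinitely many curves of type $(g,m)$.
\end{theorem}

One cannot take $M=\infty$. By a theorem of Hao \cite{Hao}, the irreducible curves of a given geometric genus on a smooth complex projective surface have self-intersection bounded from below.

More generally, call a set $\Sigma$ of types \emph{realizable} if some smooth complex projective surface contains infinitely many curves of each type in $\Sigma$. Theorem \ref{thm-main} says that $\Sigma$ is realizable, even on a rational surface, whenever $m$ is bounded on $\Sigma$. Any other realizable set would contradict the Bounded Negativity Conjecture. The theorem thus constructs every set of types which that conjecture allows. We make no progress on the conjecture itself.

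\subsection{Fibrations of every genus}

Almost all of our curves come from fibers of fibrations. For $M=1$ this leads to a small example.

\begin{theorem}\label{thm-23}
There is a blowup $Y$ of $\P^1\times\P^1$ at $21$ distinct points which has infinitely many fibrations of genus $g$ for every $g\geq 0$. The blowup of $Y$ at a very general point is a blowup of $\P^2$ at $23$ distinct points, and it contains infinitely many curves of type $(g,1)$ for every $g\geq 0$.
\end{theorem}

We do not claim that $23$ is the least possible number of points.

To find the fibrations we start from an anticanonical surface carrying conic bundles indexed by quadruples of integers, and we pull these back by a ramified cover which is again rational. Pulling back infinitely many fibrations by a ramified cover is a known device; it occurs in an example of Koll\'ar in \cite{BBC}, and see also \cite{CKL}. Here the cover has to be chosen so that no large genus is missed. This comes down to the theorems of Lagrange and Legendre on sums of squares. Our analysis of the anticanonical surface, by restriction to the anticanonical curve, follows the method of Harbourne \cite{Har}.

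\subsection{Points on four lines}

The fibrations give one curve of each type of large genus. To obtain infinitely many we use a symmetry. All the points which we blow up to obtain these curves lie on four lines of one ruling of $\P^1\times \P^1$, and the next theorem provides an automorphism which fixes every such point.

\begin{theorem}\label{thm-aut}
Let $L\subset \P^1\times\P^1$ be the union of four distinct lines of one ruling, and let $A\subset L$ be a countable set. There are eight distinct points of $L\setminus A$ whose blowup $S$ is a relatively minimal elliptic surface with anticanonical fibers, and an automorphism $\tau$ of $S$, with the following properties.
\begin{enumerate}
\item The automorphism $\tau$ acts on the generic fiber as a translation of infinite order.
\item It fixes every point of the strict transform of $L$.
\item It has finite order on infinitely many smooth fibers.
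\end{enumerate}
\end{theorem}

Blowing up points on a pointwise fixed curve in order to retain an automorphism is an idea used by Blanc \cite{Bla} for plane cubics. We use (3) to handle the finitely many small genera, in much the same way as torsion points of $E\times E$ are used in \cite[Theorem 4.1]{BHK}.

\subsection*{Conventions}
The ground field is $\C$. A \emph{fibration} of a smooth projective surface is a morphism onto $\P^1$ with connected fibers, taken up to automorphisms of $\P^1$. Its genus is that of a smooth fiber. \emph{Very general} means outside a countable union of proper closed subsets. Statements in \cite{BHK} are numbered as in the arXiv version.

\subsection*{Organization of the paper}
Notation is fixed in \S\ref{sec-prelim}, and Theorem \ref{thm-aut} is proved in \S\ref{sec-aut}. We construct the conic bundles in \S\ref{sec-conic} and compute the genera of their pullbacks in \S\ref{sec-cover}. Theorems \ref{thm-main} and \ref{thm-23} are proved in \S\ref{sec-proofs}.

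\section{Preliminaries}\label{sec-prelim}

\subsection{The quadric}\label{ssec-quadric}

Let $Q=\P^1\times\P^1$, with coordinates $x,y$. We write $V$ for the class of a \emph{vertical} line $x=c$ and $H$ for the class of a \emph{horizontal} line $y=c$, and we keep these symbols for their pullbacks to blowups of $Q$. Thus
$$V^2=H^2=0,\qquad V\cdot H=1,\qquad -K_Q=2V+2H.$$
For $g\geq 0$ the class $2V+(g+1)H$ is very ample, and its smooth members have genus $g$.

Suppose that $r$ distinct points of $Q$ are given, and that one of them, say $p$, shares no horizontal or vertical line with any of the others. Blowing up $p$ and contracting the two lines through it turns $Q$ into $\P^2$. Hence the blowup of $Q$ at the $r$ points is a blowup of $\P^2$ at $r+1$ distinct points.

\subsection{Elliptic surfaces}\label{ssec-elliptic}

We use two standard facts about a relatively minimal elliptic surface $S\to\P^1$ with a section; see \cite[Chapters III and IV]{Sil}. Every translation of the generic fiber extends to an automorphism of $S$. The locus where $S\to \P^1$ is smooth is a commutative group scheme over $\P^1$. Since the characteristic is zero, multiplication by a nonzero integer is \'etale on this group scheme.

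We also need to recognize principal divisors on a cycle $\Theta=\Theta_0\cup\dots\cup\Theta_3$ of four smooth rational curves. Orient the cycle, so that $\Theta_j$ has an initial node $a_j$ and a final node $b_j$. Let $\delta$ be a divisor on the smooth locus of $\Theta$ which has degree zero on each component. Choose a rational function $f_j$ on $\Theta_j$ with divisor $\delta|_{\Theta_j}$. The $f_j$ can be rescaled to agree at all four nodes, and so $\OO_\Theta(\delta)$ is trivial, if and only if
\begin{equation}\label{eq-cycle}
\prod_{j=0}^3\frac{f_j(b_j)}{f_j(a_j)}=1.
\end{equation}
In particular, if $p\neq p'$ are smooth points on the same component, then $\OO_\Theta(p'-p)$ is not trivial, because a rational function of degree one is injective.

\section{Automorphisms fixing four lines}\label{sec-aut}

In this section we prove Theorem \ref{thm-aut}.

\subsection{The elliptic pencil}

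Choose the coordinate $y$ so that $L$ consists of the horizontal lines over
$$(y_1,y_2,y_3,y_4)=(1,\lambda,0,\infty).$$
Choose a root of unity $\zeta$ such that $\mu=\zeta\lambda$ is different from $1$, $\lambda$ and $\lambda^{-1}$. Let $N$ be the order of $\zeta$, and put
$$(x_1,x_2,x_3,x_4)=(1,\mu,0,\infty).$$
After a very general M\"obius change of the coordinate $x$, no point of $A$ has first coordinate equal to any $x_i$.

Consider the rational function
$$t=\frac{x\,(y-1)(y-\lambda)}{y\,(x-1)(x-\mu)}.$$
Its zero divisor and its polar divisor are cycles of four lines, of class $-K_Q$. They meet transversally in the eight points $(x_i,y_j)$ with $i,j\in\{1,2\}$ or $i,j\in\{3,4\}$, all of which lie in $L\setminus A$. Let $S$ be the blowup of these points, and let $E_{ij}$ be the exceptional curve over $(x_i,y_j)$.

Then $t\colon S\to\P^1$ is a relatively minimal elliptic fibration with fiber class $F=-K_S$, and the $E_{ij}$ are sections. The fibers $F_0$ and $F_\infty$ are cycles of four $(-2)$-curves. Their union contains the strict transform of $L$.

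\begin{lemma}\label{lem-irred}
Every fiber of $t$ other than $F_0$ and $F_\infty$ is reduced and irreducible.
\end{lemma}

\begin{proof}
The function $t$ is nonconstant on every horizontal or vertical line not contained in its zero or polar divisor. So if the member $t=c$ of the pencil, with $c\neq 0,\infty$, is not reduced and irreducible, it contains an irreducible curve of class $V+H$. This curve is the graph of a M\"obius map $\psi$ satisfying
$$\frac{(\psi(x)-1)(\psi(x)-\lambda)}{\psi(x)}=c\,\frac{(x-1)(x-\mu)}{x}.$$
Comparing poles gives $\psi(x)=\alpha x^{\pm1}$. Comparing zeros gives $\psi(\{1,\mu\})=\{1,\lambda\}$. Hence $\mu=\lambda^{\pm 1}$, which we have excluded.
\end{proof}

\subsection{The translation}

Put
$$\delta=N\,(E_{11}+E_{22}-E_{12}-E_{21}+E_{33}+E_{44}-E_{34}-E_{43}).$$
Each component of $F_0$ or $F_\infty$ meets two of the $E_{ij}$, and these occur in $\delta$ with opposite signs. Together with Lemma \ref{lem-irred}, this shows that $\delta$ is orthogonal to every component of every fiber. Also $\delta^2=-8N^2$.

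Let $\tau$ be the automorphism of $S$ defined on the generic fiber by $\tau(p)\sim p+\delta$.

\begin{lemma}\label{lem-infinite}
The automorphism $\tau$ has infinite order. Every irreducible curve which is not contained in a fiber has infinite orbit under $\tau$.
\end{lemma}

\begin{proof}
If $\tau^n$ is the identity, then $n\delta$ is linearly equivalent to a divisor supported in fibers. Then $n\delta^2=0$, so $n=0$. If $\tau^n$ preserves a curve dominating the base, then it preserves a nonempty finite subset of the geometric generic fiber. A translation with this property has finite order, so again $n=0$.
\end{proof}

\begin{lemma}\label{lem-trivial}
The line bundle $\OO_S(\delta)$ is trivial on $F_0$ and on $F_\infty$.
\end{lemma}

\begin{proof}
We apply \eqref{eq-cycle}. The table lists the components of $F_0$ and then those of $F_\infty$. For each one it gives a function $f$ whose divisor is the restriction of $\delta/N$.
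$$
\begin{array}{c|cccc}
\text{component} & \text{initial node } a & \text{final node } b & f & f(b)/f(a)\\
\hline
y=1 & (0,1) & (\infty,1) & (x-1)/(x-\mu) & \mu\\
x=\infty & (\infty,1) & (\infty,\lambda) & 1/y & \lambda^{-1}\\
y=\lambda & (\infty,\lambda) & (0,\lambda) & (x-\mu)/(x-1) & \mu\\
x=0 & (0,\lambda) & (0,1) & y & \lambda^{-1}\\
\hline
y=0 & (1,0) & (\mu,0) & x & \mu\\
x=\mu & (\mu,0) & (\mu,\infty) & (y-\lambda)/(y-1) & \lambda^{-1}\\
y=\infty & (\mu,\infty) & (1,\infty) & 1/x & \mu\\
x=1 & (1,\infty) & (1,0) & (y-1)/(y-\lambda) & \lambda^{-1}
\end{array}
$$
On either fiber, the product \eqref{eq-cycle} for $\delta$ equals $(\mu/\lambda)^{2N}=\zeta^{2N}=1$.
\end{proof}

\begin{proposition}\label{prop-fixed}
The automorphism $\tau$ fixes $F_0\cup F_\infty$ pointwise.
\end{proposition}

\begin{proof}
The argument is the same for both fibers, so we treat $F_0$. Number its components cyclically as $\Theta_j$, with $j\in\Z/4\Z$. Let $p\in\Theta_i$ be a smooth point of $F_0$, and let $\Theta_{i'}$ be the component containing $\tau(p)$.

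After base change to $\Spec\C[[t]]$ there is a section $\sigma$ through $p$. By the definition of $\tau$, there are integers $z_j$ with
$$\tau(\sigma)-\sigma-\delta\sim \Delta:=\sum_j z_j\Theta_j.$$
Since $\Delta\cdot\Theta_j=z_{j-1}-2z_j+z_{j+1}$, we have $\sum_j j\,(\Delta\cdot\Theta_j)=0$ in $\Z/4\Z$. Computed from the left hand side, the same sum is $i'-i$. Hence $i'=i$.

It follows that $\Delta\cdot\Theta_j=0$ for all $j$, so $\Delta$ is an integer multiple of $F_0$. Restricting to $F_0$ and using Lemma \ref{lem-trivial}, we find that $\OO_{F_0}(\tau(p)-p)$ is trivial. By \S\ref{ssec-elliptic} this forces $\tau(p)=p$. The smooth points are dense in $F_0$, so the result follows.
\end{proof}

\subsection{Periodic fibers}

The next statement is a case of a well-known property of sections of infinite order. We include the short proof.

\begin{proposition}\label{prop-periodic}
There are infinitely many smooth fibers on which $\tau$ has finite order.
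\end{proposition}

\begin{proof}
Take $O=E_{11}$ as the zero section, and let $O_n=\tau^n(O)$. The divisor $O_n-O-n\delta$ is linearly equivalent to a divisor supported in fibers. It is orthogonal to all fiber components by Proposition \ref{prop-fixed} and Lemma \ref{lem-irred}, so it is a multiple of $F$. Thus $(O_n-O)^2=n^2\delta^2$, which gives
$$O_n\cdot O=4N^2n^2-1.$$

For $b\in\P^1$, the integers $n$ such that $O_n$ meets $O$ over $b$ form a subgroup $n_b\Z$ of $\Z$. Suppose that $n_b\neq 0$. Multiplication by $j\neq 0$ is \'etale, so the preimage of $O$ under this map coincides with $O$ in a neighborhood of $O$. Hence $O_{jn_b}$ and $O_{n_b}$ have the same intersection multiplicity with $O$ over $b$.

The contribution of each point $b$ to $O_n\cdot O$ is therefore bounded independently of $n\geq 1$. Since $O_n\cdot O$ is unbounded, we have $n_b\neq 0$ for infinitely many $b$. If the fiber over such a point is smooth, then $\tau^{n_b}$ is the identity on it.
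\end{proof}

Lemma \ref{lem-infinite} and Propositions \ref{prop-fixed} and \ref{prop-periodic} prove Theorem \ref{thm-aut}.

\begin{remark}\label{rem-horizontal}
Let $C\subset Q$ be an irreducible curve which misses the eight points. On $S$ we have $F\cdot C=-K_Q\cdot C>0$. So $C$ meets every fiber in a nonempty finite set, and it has infinite orbit under $\tau$.
\end{remark}

\section{Conic bundles and sums of four squares}\label{sec-conic}

\subsection{An anticanonical surface}

Let $\Gamma$ be an elliptic curve with origin $o$, and choose $\Z$-linearly independent points $z_0,z_1,z_2,z_3\in\Gamma$. Let $x\colon\Gamma\to\P^1$ be a map of degree two with a double pole at $o$. Let $y\colon\Gamma\to\P^1$ be a map of degree two with fibers $\{z,z_0-z\}$. These are different pencils, so $(x,y)$ maps $\Gamma$ birationally onto a curve of class $-K_Q$. The image has arithmetic genus one, so the map is an embedding.

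Consider the seven distinct points
$$p_0=o,\qquad p_i=z_i,\qquad p_i'=z_0-z_i\qquad (i=1,2,3).$$
They lie on four distinct horizontal lines $\ell_0,\dots,\ell_3$, with $p_0\in\ell_0$ and $p_i,p_i'\in\ell_i$. At $p_0$ the curve $\Gamma$ is tangent to the vertical line $x=\infty$.

Let $Z$ be the blowup of $Q$ at the seven points and at the point $p_0'$ of $\Gamma$ infinitely near to $p_0$. For $0\leq i\leq 3$, let $E_i$ and $E_i'$ be the total transforms of the exceptional curves over $p_i$ and $p_i'$. The strict transform of $\Gamma$, again denoted by $\Gamma$, has class $-K_Z$. It has $\Gamma^2=0$, so it is nef. The surface $Z$ contains five disjoint $(-2)$-curves
$$B=E_0-E_0',\qquad R_0=V-E_0-E_0',\qquad R_i=H-E_i-E_i'\quad (i=1,2,3).$$

\begin{lemma}\label{lem-negZ}
An irreducible curve $C\subset Z$ with $C^2<0$ is one of $B,R_0,\dots,R_3$, or it satisfies $C^2=-1$ and $\Gamma\cdot C=1$.
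\end{lemma}

\begin{proof}
By adjunction, $C^2=2p_a(C)-2+\Gamma\cdot C$. So we may assume that $\Gamma\cdot C=0$. Then $C$ is disjoint from $\Gamma$, and $\OO_\Gamma(C)$ is trivial. Write
$$C\sim bV+aH-\sum_{i=0}^3(m_iE_i+m_i'E_i').$$
In the group law of $\Gamma$ we get
$$az_0-\sum_{i=1}^3\bigl(m_iz_i+m_i'(z_0-z_i)\bigr)=0.$$
Hence $m_i=m_i'$ for $i\geq 1$, and $a=m_1+m_2+m_3$. The equation $\Gamma\cdot C=0$ now reads $m_0+m_0'=2b$. Therefore
$$C\sim (b-m_0)B+bR_0+m_1R_1+m_2R_2+m_3R_3.$$
If $C$ were different from the five curves, it would meet each of them nonnegatively. All five coefficients would then be nonpositive, which is impossible.
\end{proof}

\subsection{The conic bundles}

\begin{definition}
A quadruple $w=(w_0,w_1,w_2,w_3)\in\Z^4$ is \emph{admissible} if $w_0\geq 0$, the $w_i$ are not all odd, and
$$h=h(w):=\tfrac12\,(w_0^2+w_1^2+w_2^2+w_3^2)$$
is an integer. For admissible $w$ we put
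\begin{align*}
D_w&=2hV+(2h+1-w_0)H-(h-w_0)(E_0+E_0')\\
&\qquad-\sum_{i=1}^3\bigl((h+w_i)E_i+(h-w_i)E_i'\bigr).
\end{align*}
\end{definition}

Direct computation gives
\begin{equation}\label{eq-D}
D_w^2=4h-2\sum_{i=0}^3w_i^2=0,\qquad D_w\cdot\Gamma=2,
\end{equation}
and the following further intersection numbers.
\begin{equation}\label{eq-table}
\begin{array}{c|cccccc}
C & V & B & R_0 & R_1,R_2,R_3 & E_0' & H-E_0\\
\hline
D_w\cdot C & 2h+1-w_0 & 0 & w_0+1 & 0 & h-w_0 & h+w_0
\end{array}
\end{equation}
Here $H-E_0$ is the class of the strict transform of $\ell_0$.

\begin{proposition}\label{prop-conic}
If $w$ is admissible, then $D_w$ is the fiber class of a fibration $\pi_w\colon Z\to\P^1$ of genus $0$.
\end{proposition}

\begin{proof}
Write $D=D_w$. Since $(K_Z-D)\cdot\Gamma<0$, we have $h^2(D)=0$. Riemann--Roch and \eqref{eq-D} then give $h^0(D)\geq 2$.

We claim that $D$ is nef. Suppose that $D\cdot C<0$ for an irreducible curve $C$. Then $C^2<0$. By \eqref{eq-table} and Lemma \ref{lem-negZ}, we have $C^2=-1$ and $\Gamma\cdot C=1$. The class $D-2C$ is orthogonal to $\Gamma$, and
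$$(D-2C)^2=-4(D\cdot C+1)\geq 0.$$
By the Hodge index theorem, $D\cdot C=-1$ and $D-2C$ is a multiple of $\Gamma$. Intersecting with $C$ shows that $D-2C=\Gamma$. Now compare coefficients modulo $2$. The coefficient of $H$ shows that $w_0$ is odd, that of $E_0$ shows that $h$ is even, and those of $E_1,E_2,E_3$ show that $w_1,w_2,w_3$ are odd. This contradicts admissibility, so $D$ is nef.

Let $D'$ be the moving part of $|D|$. From $D^2=0$ we get $D\cdot D'=0$ and $(D')^2=0$. So $|D'|$ is free and is composed with a fibration, whose fiber class we call $G$. By the Hodge index theorem $D\equiv cG$, and $c\geq 1$ because $D-G$ is effective. Then $K_Z\cdot G=-2/c<0$. By adjunction $G$ has genus $0$ and $c=1$.
\end{proof}

\begin{example}
For $w=(0,0,0,0)$ we have $D_w=H$. For $w=(0,1,1,0)$ we obtain a pencil of curves of class $2V+3H$ on $Q$. They are double at $p_1$ and $p_2$, pass through $p_3$ and $p_3'$, and have a vertical tangent at $p_0$.
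\end{example}

\section{Base change and fibrations of prescribed genus}\label{sec-cover}

\subsection{The cover}

Choose $\gamma\in\C$ such that neither $\gamma$ nor $\gamma+1$ is the first coordinate of one of the seven points. For $k\geq 1$ put
$$\varphi(x)=\gamma+\frac{1}{(x^k-1)^2}.$$
This map has degree $2k$. It has $k$ double poles, a point of ramification index $2k$ over $\gamma$, and a point of ramification index $k$ over $\gamma+1$. These account for all $4k-2$ ramification points, counted with multiplicity.

Let $\Phi=\varphi\times\mathrm{id}\colon Q\to Q$, and let $P_k$ be the set-theoretic preimage of the seven points. It consists of $k+6\cdot 2k=13k$ distinct points, all on
$$L=\ell_0\cup\ell_1\cup\ell_2\cup\ell_3.$$
Let $Y_k$ be the blowup of $Q$ at $P_k$. We view $\pi_w$ as a rational function on $Q$.

\begin{proposition}\label{prop-genus}
If $w$ is admissible, then $f_w=\pi_w\circ\Phi$ defines a fibration $Y_k\to\P^1$ of genus
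$$(3k-2)\,h(w)-(k-1)\,w_0.$$
\end{proposition}

\begin{proof}
We first check that $f_w$ is a morphism. Let $v$ be a local coordinate on the $y$-line centered at $y(p_0)$. Let $I\subset\OO_Q$ be the ideal sheaf which equals $(1/x,v^2)$ at $p_0$, equals the maximal ideal at each of the other six points, and is trivial elsewhere. The blowup $Z'$ of $I$ is the normal surface obtained from $Z$ by contracting $B$. Since $D_w\cdot B=0$, the morphism $\pi_w$ descends to $Z'$.

At a point over $p_0$, the functions $u=x^k-1$ and $v$ are local coordinates, and $I$ pulls back to $(u^2,v^2)$. This ideal becomes invertible after one blowup. Over the other six points $\Phi$ is \'etale. So $\Phi$ lifts to a morphism $Y_k\to Z'$, and $f_w$ is a morphism.

Let $C\cong\P^1$ be a general fiber of $\pi_w$. The corresponding fiber $\widetilde C$ of $f_w$ is smooth and has no component which is exceptional over $Q$. It is therefore the normalization of the fiber product of $x|_C\colon C\to\P^1$ and $\varphi$.

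The polar divisor of $x$ on $Z$ is $R_0+B+2E_0'$. Since $C$ is a general member of a free pencil, it meets the support of this divisor transversally at smooth points. It is also transversal to the vertical lines over $\gamma$ and $\gamma+1$. By \eqref{eq-table}, the map $x|_C$ has degree $a=2h+1-w_0>0$. It has $w_0+1$ simple poles and $h-w_0$ double poles, and it is unramified over $\gamma$ and $\gamma+1$.

We can now count the ramification of the map $\widetilde C\to C$, which has degree $2k$.
\begin{enumerate}
\item Each simple pole of $x|_C$ contributes $k$.
\item The double poles contribute nothing, since all poles of $\varphi$ are double.
\item Each of the $a$ points over $\gamma$ contributes $2k-1$.
\item Each of the $a$ points over $\gamma+1$ contributes $k-1$.
\end{enumerate}
Elsewhere the map is \'etale. It is totally ramified at the points in (3), so $\widetilde C$ is connected. The Riemann--Hurwitz formula gives
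\begin{align*}
2g(\widetilde C)-2&=-4k+k(w_0+1)+(3k-2)(2h+1-w_0)\\
&=2(3k-2)h-2(k-1)w_0-2.\qedhere
\end{align*}
\end{proof}

\subsection{The genera which occur}

We use Lagrange's theorem that every nonnegative integer is a sum of four squares. We also use the case of Legendre's three-square theorem which says that every positive integer congruent to $1$ or $2$ modulo $4$ is a sum of three squares.

\begin{lemma}\label{lem-arith}
In each of the following cases there is an admissible $w$ such that $f_w$ has genus $g$:
\begin{enumerate}
\item $k=1$ and $g\geq 0$;
\item $k$ is even and $g\geq 2(3k-2)^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here the genus is $h(w)$. If $g$ is odd, write $2g$ as a sum of four squares. They are not all odd, since $2g\equiv 2\pmod 4$. If $g$ is even, write $g/2$ as a sum of four squares and double each entry. In both cases we may take $w_0\geq 0$.

(2) Put $e=3k-2$. The integer $k-1$ is odd, and it is coprime to $e=3(k-1)+1$. So there is an integer $0\leq w_0<2e$ with
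$$g+(k-1)w_0\equiv e\pmod{2e}.$$
Then $h=(g+(k-1)w_0)/e$ is an odd integer, and $2h\geq 4e^2>w_0^2$. The positive integer $2h-w_0^2$ is congruent to $1$ or $2$ modulo $4$, so it equals $w_1^2+w_2^2+w_3^2$ for some integers $w_i$. The entries of $w$ are not all odd, because their squares add up to $2h\equiv 2\pmod 4$. By Proposition \ref{prop-genus}, the genus of $f_w$ is $eh-(k-1)w_0=g$.
\end{proof}

\section{Infinitely many negative curves of every type}\label{sec-proofs}

\subsection{Self-intersection $-1$}

\begin{proof}[Proof of Theorem \ref{thm-23}]
Take $k=1$, and apply Theorem \ref{thm-aut} to $L$ with $A=P_1$. Let $Y$ be the blowup of $S$ at the $13$ points of $P_1$. It is a blowup of $Q$ at $21$ distinct points. Since $\tau$ fixes each point of $P_1$, it lifts to an automorphism of $Y$.

Fix $g\geq 0$. By Lemma \ref{lem-arith}(1), the surface $Y_1$ has a fibration of genus $g$. Let $G$ be the pullback of its fiber class to $Y$, and write $F$ for the pullback of the elliptic fiber class. A general member of $|G|$ misses the eight exceptional curves $E_{ij}$. So $F\cdot G>0$ by Remark \ref{rem-horizontal}, and $(F+G)^2>0$.

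Suppose that $(\tau^n)^*G=G$ for some $n\geq 1$. Then $\tau^n$ preserves $F+G$, whose orthogonal complement in $\Pic Y$ is negative definite. Some positive power of $\tau$ therefore acts trivially on $\Pic Y$. This power preserves the negative curve $E_{11}$, contrary to Lemma \ref{lem-infinite}. Hence the classes $(\tau^n)^*G$ are pairwise distinct, and they define infinitely many fibrations of genus $g$.

Letting $g$ vary, we have produced countably many fibrations. A very general point $p\in Y$ lies on a smooth fiber of each of them. On the blowup of $p$, the strict transforms of these fibers have self-intersection $-1$, and for each $g$ they give infinitely many distinct curves of type $(g,1)$. By \S\ref{ssec-quadric}, this surface is a blowup of $\P^2$ at $23$ distinct points.
\end{proof}

\subsection{Bounded self-intersection}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix an even integer $k$ with $2k\geq M$, and put $g_0=2(3k-2)^3$. We will choose one curve $C_{g,m}\subset Q$ for each $g\geq 0$ and $1\leq m\leq M$, together with finitely many points of $Q$, called \emph{centers}. On the blowup of the centers, the strict transform of $C_{g,m}$ will have type $(g,m)$ and will have infinite orbit under an automorphism.

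\smallskip
\emph{Step 1: large genus.}
For each $g\geq g_0$, use Lemma \ref{lem-arith}(2) to fix an admissible quadruple $w$ for which $f_w$ has genus $g$. Write $\pi_g$ and $f_g$ for $\pi_w$ and $f_w$. Since $g>0$, we have $h(w)>0$. The last column of \eqref{eq-table} then shows that $\pi_g$ is nonconstant on $\ell_0$.

Choose very general points $q_1,\dots,q_M\in\ell_0$. For every $g\geq g_0$, the values $\pi_g(q_1),\dots,\pi_g(q_M)$ are then pairwise distinct, and the fibers of $f_g$ over them are smooth. Each set $\Phi^{-1}(q_m)$ consists of $2k$ distinct points of $\ell_0\setminus P_k$. Choose a subset $T_m\subset\Phi^{-1}(q_m)$ with exactly $m$ elements. We declare the points of
$$P=P_k\cup T_1\cup\dots\cup T_M\subset L$$
to be centers.

Let $C_{g,m}\subset Q$ be the image of the fiber of $f_g$ over $\pi_g(q_m)$. On $Y_k$ this fiber is a smooth irreducible curve of genus $g$ and self-intersection $0$. It contains $T_m$, and it is disjoint from $T_{m'}$ for $m'\neq m$. So the strict transform of $C_{g,m}$ on the blowup of $P$ has type $(g,m)$.

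\smallskip
\emph{Step 2: the automorphism.}
Each curve from Step 1 meets $L$ in a finite set. Apply Theorem \ref{thm-aut} to $L$ and the countable set
$$A=P\cup\bigcup_{g\geq g_0}\,\bigcup_{m=1}^M\,(C_{g,m}\cap L).$$
We obtain eight further centers, which lie on none of the curves chosen so far, as well as a surface $S$ and an automorphism $\tau$. The points of $P$ are fixed by $\tau$. Away from the eight new centers we identify $Q$ with an open subset of $S$.

Let $\Pi\subset S$ be the union of a countably infinite family of smooth fibers on each of which $\tau$ has finite order. Every point of $\Pi$ is periodic. By Remark \ref{rem-horizontal}, an irreducible curve in $Q$ which misses the eight points meets $\Pi$ in a countably infinite set.

\smallskip
\emph{Step 3: small genus.}
Finitely many pairs $(g,m)$ remain, namely those with $g<g_0$. We treat them one after another. Let $C_{g,m}$ be a very general member of $|2V+(g+1)H|$. It is smooth and irreducible of genus $g$. It misses all centers chosen so far. It also misses the countably many points where a previously chosen curve meets $\Pi$.

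Choose $C_{g,m}^2+m$ distinct points of $C_{g,m}\cap\Pi$ as new centers. None of them lies on a previously chosen curve, and the curves chosen later will avoid them. So these are the only centers on $C_{g,m}$. Its strict transform has type $(g,m)$, and the strict transforms of the other curves are unaffected.

\smallskip
\emph{Step 4: conclusion.}
A smooth fiber contained in $\Pi$ is uncountable. It has finite intersection with each $C_{g,m}$, with each $E_{ij}$, and with each horizontal or vertical line. We may therefore choose a last center in $\Pi\setminus\bigcup E_{ij}$ which lies on no $C_{g,m}$ and shares no horizontal or vertical line with another center.

Let $X$ be the blowup of $Q$ at all the centers. By \S\ref{ssec-quadric}, it is a blowup of $\P^2$ at finitely many distinct points. The strict transform of $C_{g,m}$ on $X$ has type $(g,m)$ for every $g\geq 0$ and $1\leq m\leq M$.

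The morphism $X\to S$ blows up finitely many periodic points of $\tau$. Some power $\tau^n$ with $n\geq 1$ fixes all of them, and so lifts to an automorphism of $X$. Every $C_{g,m}$ misses the eight centers of Step 2, so it has infinite orbit under $\tau^n$ by Remark \ref{rem-horizontal}. On $X$ this orbit consists of infinitely many curves of type $(g,m)$.
\end{proof}

\begin{remark}
Every smooth projective rational surface $W$ has an iterated blowup with the property stated in Theorem \ref{thm-main}. Indeed, after blowing up we may assume that there is a birational morphism $W\to\P^2$, which is an isomorphism outside a finite set $J\subset \P^2$. Compose $X\to\P^2$ with a very general projective transformation. Then $J$ misses the points blown up in $X$ and the images of the countably many curves constructed above. The surface $W\times_{\P^2}X$ is smooth, and it is isomorphic to $X$ near each of these curves.
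\end{remark}

\begin{remark}
A surface $W$ of general type has only finitely many curves of any given type $(g,m)$. To see this, write $K_W\equiv A'+E$ with $A'$ an ample and $E$ an effective $\mathbb{Q}$-divisor. A curve $C$ of type $(g,m)$ which is not a component of $E$ satisfies $A'\cdot C\leq K_W\cdot C=2g-2+m$. Such curves lie in finitely many numerical classes, and a negative curve is the only irreducible curve in its class.
\end{remark}

\end{document}
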